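\documentclass[oneside,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\env}{\mathscr E}

\title[The condensed Bianconi--Barab\'asi tree]{The Bianconi--Barab\'asi tree in the condensation phase: growth and depth via weighted recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bianconi--Barab\'asi tree, each new vertex picks its parent with probability proportional to degree times fitness. When high fitnesses are rare, the model is in its \emph{condensation phase}, and its continuous-time embedding has no Malthusian parameter. Dereich, Mailler and M\"orters obtained the exponential growth rate of the tree in this phase and left its precise growth open.

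We solve this problem for regularly varying fitness distributions. At time $t$, the size of the tree differs from its mean by a tight random factor and an explicit product of about $\log^* t$ terms, one for each iterated logarithm of $t$. We also prove a central limit theorem for the depth of the $n$-th vertex. This depth is of order $\log^* n$ for polynomial fitness tails and of order $\log\log\log n$ for stretched exponential ones. No fitness distribution in the condensation phase gives an order below $\log^* n$.

We condition on an environment that turns the tree into a weighted random recursive tree with fading weights, and we couple its ancestral lines with independent Bernoulli variables.
\end{abstract}

\section{Introduction and statement of the results}

The \textbf{Bianconi--Barab\'asi tree} is a preferential attachment tree whose vertices carry i.i.d.\ fitnesses. A new vertex is linked to an old one with probability proportional to the product of its degree and its fitness. Bianconi and Barab\'asi \cite{BB01} introduced the model and predicted a transition analogous to Bose--Einstein condensation: if fitnesses close to the maximum are rare enough, then a positive fraction of the edges escapes to vertices whose fitness tends to the maximum. This was proved by Borgs, Chayes, Daskalakis and Roch \cite{BCDR07}; see also \cite{DO14}.

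In continuous time the tree is a general branching process. When this process has a Malthusian parameter and finite mean age at childbearing, the theory of Nerman \cite{Ner81} describes its growth. In the condensation phase there is no Malthusian parameter. Dereich, Mailler and M\"orters \cite{DMM17} prove that the number $M(t)$ of vertices at time $t$ still satisfies $\log M(t)\sim t$, and they leave finer asymptotics as an open problem \cite[Remark~1 and Section~8]{DMM17}.

\medskip
\textbf{This paper makes two contributions.} The first is an asymptotic equivalent of $M(t)$ under the assumptions of \cite{DMM17}, together with almost sure estimates for two wider classes of tails. The second is a description of the depth of a vertex. We show that condensation changes the geometry of the tree: depths are no longer logarithmic, and can be as small as $\log^* n$. We know of no earlier published result on typical depths in this phase.

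The method is adapted from Mailler and Uribe Bravo \cite{MUB19}, who study random walks with preferential relocations. They freeze part of the randomness so that the remaining genealogy is a weighted random recursive tree. They then express the height of a weight-proportional vertex through independent Bernoulli variables. We do the same, with one difference: here the weight of each vertex fades at its own exponential rate, so the Bernoulli structure is no longer exact. We prove that it holds up to errors that are summable along an ancestral line.

\medskip
\textbf{Discussion of related work.}
For regularly varying tails of index $\alpha$, it is shown in \cite{DMM17} that the vertex of largest degree at time $t$ is born at time about $\alpha\log t$ in the condensation phase. The importance of this time scale, which we iterate, is their observation. Mailler, M\"orters and Senkevich \cite{MMS21} treat the largest degree for lighter tails, assuming that $\tau_n$, the $n$-th birth time, is a constant times $\log n$ up to a convergent term. Dereich \cite{Der16} analyses the condensate in a variant of the model with an externally imposed normalisation.

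Without fitness, S\'enizergues \cite{Sen21} showed that affine preferential attachment trees are weighted recursive trees with random weights. Proposition~\ref{prop:wrrt} below is the analogue with multiplicative fitness. It combines Kendall's description of the Yule process \cite{Ken66} with the cluster representation of self-exciting processes \cite{HO74}. The Bernoulli description of depths goes back to Devroye \cite{Dev88} for the uniform recursive tree. Our estimates on expectations are instances of the one-big-jump principle for subexponential densities \cite{FKZ13}.

\subsection{Definition of the model}
Let $\mu$ be a probability measure on $(0,1)$, let $F\sim\mu$, and call $\eps=1-F$ the \emph{gap}. We write $\bar\mu(x)=\P(\eps\le x)$ and assume that $\bar\mu(x)>0$ for all $x>0$.

The root is born at time $\tau_1=0$. Each vertex $v$ receives an independent fitness $F_v\sim\mu$, with gap $\eps_v=1-F_v$. It gives birth at rate $F_v$ times its degree, where the degree is one plus the current number of children. Vertices are numbered in order of birth, and the first $n$ of them form the $n$-vertex Bianconi--Barab\'asi tree. We denote by $\tau_n$ the birth time of vertex $n$, by $D_n$ its distance to the root, and by $M(t)$ the number of vertices born by time $t$.

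Throughout the paper we assume the condensation condition
\[
\rho:=\E\Big[\frac{F}{1-F}\Big]<1 .
\]
Our results are expressed in terms of
\[
k(t)=\E\big[Fe^{-\eps t}\big]\qquad\text{and}\qquad h(t)=-\log k(t).
\]
We write $\log_i$ for the $i$-th iterate of the logarithm, and $\log^* x$ for the smallest $i$ such that $\log_i x\le 1$.

\medskip
\noindent\textbf{Two classes of fitness distributions.} Several results assume one of the following conditions, for all small $x$.
\begin{itemize}
\item[(P)] $x^{\alpha_2}\le\bar\mu(x)\le x^{\alpha_1}$, for some $1<\alpha_1\le\alpha_2$.
\item[(S)] $c_1x^{-\kappa}\le-\log\bar\mu(x)\le c_2x^{-\kappa}$, for some $\kappa,c_1,c_2>0$. We then set $\theta=\kappa/(1+\kappa)$.
\end{itemize}
Under (P), we have $k(t)=O(t^{-\alpha_1})$ and $h(t)\asymp\log t$. Under (S), we have $h(t)\asymp t^\theta$; to see this, take $x=t^{\theta-1}$ in the bounds $\frac12\bar\mu(x)e^{-xt}\le k(t)\le\bar\mu(x)+e^{-xt}$.

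\subsection{The depth of a vertex}
Set
\[
\ell_n=\log^* n\ \text{ under (P)},\qquad \ell_n=\frac{\log\log\log n}{\log(1/\theta)}\ \text{ under (S)}.
\]

\begin{theorem}\label{th:clt}
Assume (P) or (S). Then, in distribution as $n\to\infty$,
\[
\frac{D_n-\ell_n/(1-\rho)}{\sqrt{\ell_n}}\longrightarrow\mathscr N\Big(0,\frac{\rho}{(1-\rho)^2}\Big).
\]
More precisely, each $D_n$ can be coupled with i.i.d.\ variables $(G_i)_{i\ge1}$, where $\P(G_i=j)=(1-\rho)\rho^{j-1}$ for $j\ge1$, so that the differences $D_n-(G_1+\dots+G_{\lfloor\ell_n\rfloor})$ are tight.
\end{theorem}

The next result needs no regularity. Its lower bound is attained under (P), and its upper bound is always $o(\log n)$.

\begin{theorem}\label{th:universal}
Let $\mu$ be any fitness distribution with $\rho<1$. There is a constant $C$ such that, for all $\delta\in(0,1)$,
\[
\P\Big(\frac{1-\delta}{1-\rho}\,\log^* n\le D_n\le C\,h(\log n)\Big)\longrightarrow1 .
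\]
\end{theorem}

\begin{remark}[Quenched versions]
We prove both theorems conditionally on the environment $\env$ of Section~\ref{sub:env}, for almost every $\env$. The environment contains all fitnesses and all birth times. The statements above follow by dominated convergence.
\end{remark}

\subsection{The growth of the tree}
Under (P) or (S), the mean $\E M(t)$ is of order $e^{t-h(t)}$; see Section~\ref{sub:as}. The next two theorems compare $M(t)$ with this mean.

\begin{theorem}\label{th:as}
Assume (P) or (S). Almost surely, as $t\to\infty$,
\[
\log M(t)=t-h(t)+O\big(h(h(t))\big).
\]
Under (S), there is $c>0$ such that, almost surely, $\log M(t)\le t-h(t)-c\,h(h(t))$ for all large~$t$.
\end{theorem}

For the sharp result, let $K(t)=\int_t^\infty k$, and fix $t_*\ge1$ such that $h(t)\le t/2$ for all $t\ge t_*$. Define $\Pi$ recursively by
\[
\Pi(t)=1\quad(t<t_*),\qquad\Pi(t)=\frac{K(t)}{1-\rho}\,\Pi(h(t))\quad(t\ge t_*).
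\]

\begin{theorem}\label{th:sharp}
Assume that $\bar\mu$ is regularly varying at $0$ with index $\alpha>1$. There are positive random variables $(\Upsilon(t))_{t\ge t_*}$ such that
\begin{enumerate}[(i)]
\item $\Upsilon(h(t))=\Upsilon(t)$ almost surely whenever $h(t)\ge t_*$;
\item the family $(\log\Upsilon(t))_{t\ge t_*}$ is tight;
\item in probability as $t\to\infty$,
\[
\frac{M(t)}{\Upsilon(t)\,e^{t}\,k(t)\,\Pi(h(t))}\longrightarrow1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Scope of the results]
The Bianconi--Barab\'asi tree is the case $\beta=\gamma=1$ of the reinforced branching processes of \cite{DMM17}, and we treat only this case. We do not consider the critical value $\rho=1$, nor the joint law of the depths of two vertices. We do not decide whether $\Upsilon$ really depends on $t$.
\end{remark}

\subsection{Examples}\leavevmode

\textbf{Power laws --} Let $\bar\mu(x)=x^\alpha$. Then $\rho=1/(\alpha-1)$, so condensation means $\alpha>2$. The depth $D_n$ is asymptotically Gaussian and centred at $\frac{\alpha-1}{\alpha-2}\log^* n$. Since $K(t)\asymp t^{1-\alpha}$, Theorem~\ref{th:sharp} gives, for each fixed $j\ge2$,
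\[
\log M(t)=t-\alpha\log t-(\alpha-1)\big(\log_2t+\dots+\log_jt\big)+O_{\P}(\log_{j+1}t).
\]
In particular, $M(t)/\E M(t)\to0$ in probability.

\smallskip
\textbf{Stretched exponentials --} Let $\bar\mu(x)=\exp(1-x^{-\kappa})$. Then $\rho<1$ exactly when $\kappa>1$. In that case $D_n$ is of order $\log\log\log n$, and $\log(\E M(t)/M(t))$ is almost surely of order $t^{\theta^2}$.

\subsection{Plan of the paper}
Section~\ref{sec:wrrt} represents the tree as a weighted recursive tree and states the key property of its weights, Theorem~\ref{th:key}. Section~\ref{sec:depth} proves the results on depths, and Section~\ref{sec:growth} those on growth. The proof of the key property is postponed to Section~\ref{sec:key}.

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are deterministic and may change from line to line. In almost sure statements, the threshold implied by ``large'' may be random.

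\section{The weighted random recursive tree}\label{sec:wrrt}

\subsection{The environment}\label{sub:env}
Let $\xi$ be a standard exponential variable and $P$ an independent Poisson process of rate one. By Kendall's theorem \cite{Ken66}, the process $(1+P(\xi(e^{fa}-1)))_{a\ge0}$ is a Yule process of rate $f$. We can therefore build the tree as follows. Each vertex $v$ receives, besides $F_v$, an independent copy $\xi_v$ of $\xi$. Given these marks, it gives birth at the points of a Poisson process of intensity $e^tc_v(t)$ on $(\tau_v,\infty)$, where
\[
c_v(t)=e^{-\tau_v}F_v\,\xi_v\,e^{-\eps_v(t-\tau_v)} .
\]
We call $c_v(t)$ the \emph{weight} of $v$ at time $t$. For $t>u\ge0$, set
\[
\Lambda(t)=\sum_{\tau_v<t}c_v(t),\qquad f_u(t)=\sum_{\tau_v\le u}c_v(t),\qquad p_t(v)=\frac{c_v(t)}{\Lambda(t)}\mathbf 1_{\tau_v<t}.
\]
The function $f_u$ is decreasing. The \emph{environment} is $\env=(\tau_v,F_v,\xi_v)_{v\ge1}$. We write $\P_\env$ and $\E_\env$ for conditional probability and expectation given $\env$.

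\begin{proposition}\label{prop:wrrt}
Under $\P_\env$, the parents of the vertices $m\ge2$ are independent, and the parent of $m$ has law $p_{\tau_m}$.
\end{proposition}

\begin{proof}
Given the marks, the joint density of the birth times $\tau_2<\dots<\tau_n$ and of the parents $\pi(2),\dots,\pi(n)$ is
\[
\exp\Big(-\int_0^{\tau_n}e^y\Lambda(y)\,dy\Big)\prod_{m=2}^ne^{\tau_m}c_{\pi(m)}(\tau_m).
\]
Neither $\Lambda$ nor the weights depend on $\pi$. The claim thus holds given the first $n$ birth times and marks, for every $n$, and therefore given $\env$.
\end{proof}

If all the gaps were equal, this would be a weighted random recursive tree in the sense of \cite{MUB19}. In general, the birth times of the successive ancestors of $n$ form a Markov chain under $\P_\env$, which we call the \emph{ancestral chain}. It starts at $\tau_n$, moves from $s$ to $\tau_v$ with probability $p_s(v)$, and reaches $0$ after $D_n$ steps.

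\subsection{A renewal equation for the total weight}
In this subsection, $\mu$ is arbitrary with $\rho<1$. The function $k$ is decreasing and log-convex, and $\int_0^\infty k=\rho$. Hence $tk(t)<1$, and $h$ is positive, increasing and concave, with $\log t\le h(t)=o(t)$. By concavity,
\begin{equation}\label{eq:concave}
h(yt)\le y\,h(t)\quad(y\ge1),\qquad k(t-b)\le k(t)\,e^{2bh(t)/t}\quad(0\le b\le t/2).
\end{equation}

Consider the filtration that reveals the parent and the marks of each vertex at its birth. Births occur at rate $e^y\Lambda(y)$, and each newborn has fresh marks. Let $r(y)=\E\Lambda(y)$, which is locally bounded because $M$ is dominated by a Yule process. For a deterministic function $\varphi$ with $\E\varphi(y,F,\xi)^2$ locally bounded, the process
\begin{equation}\label{eq:mart}
u'\longmapsto\sum_{u<\tau_v\le u'}e^{-\tau_v}\varphi(\tau_v,F_v,\xi_v)-\int_u^{u'}\Lambda(y)\,\E\varphi(y,F,\xi)\,dy
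\end{equation}
is a martingale, with second moment $\int_u^{u'}e^{-y}r(y)\,\E\varphi(y,F,\xi)^2\,dy$.

Taking expectations gives $r=k+k*r$. Thus $r=\sum_{j\ge1}k^{*j}$ and $\int_0^\infty r=\rho/(1-\rho)$. In the same way, the vertices at depth $j$ contribute $k^{*(j+1)}$ to $r$. Finally, the variable
\[
W=\sum_{v\ge1}e^{-\tau_v}(1+\xi_v)
\]
has finite mean, and we have $\Lambda(t)\le W$ and $M(t)\le We^t$ for all $t$.

We call $t$ \emph{dyadic} if it is a power of $2$. For dyadic $t$ we always write $H=h(t)$.

\begin{lemma}\label{lem:basic}
Almost surely, $\tau_m\sim\log m$, and the following statements hold.
\begin{enumerate}[(a)]
\item For all large $s$, we have $\Lambda(s)\ge f_{3h(s)}(s)\ge e^{-5h(s)}$.
\item For all large dyadic $t$ and all $20H\le u\le u'\le s\le t$,
\[
\Big|\sum_{u<\tau_v\le u'}c_v(s)-\int_u^{u'}\Lambda(y)k(s-y)\,dy\Big|\le e^{-8H}.
\]
The same bound holds for the sum over $u<\tau_v<u'$.
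\item For all large dyadic $t$ and all $20H\le u<s\le t$,
\[
\Lambda(s)=f_u(s)+\int_0^{s-u}r(b)f_u(s-b)\,db+O(e^{-8H}).
\]
\item For all large dyadic $t$ and all $s\in[t/4,t]$, we have $\Lambda(s)\ge k(s)e^{-106h(H)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\delta>0$, some vertex has gap less than $\delta$, and it has more than $e^{(1-\delta)t}$ children at all large times $t$. Since also $M(t)\le We^t$, we get $\tau_m\sim\log m$.

(a) Let $j$ be a large integer and $x=2h(j)/j$. From $k(j)\le\bar\mu(x)+k(j)^2$ we get $\bar\mu(x)\ge k(j)/2$. The probability that no vertex $v\le k(j)^{-2}$ has both $\eps_v\le x$ and $\xi_v\ge1$ is therefore at most $e^{-c/k(j)}\le e^{-cj}$. By the Borel--Cantelli lemma, such a vertex exists for all large $j$. It satisfies $\tau_v\le\frac52h(j)$ and $F_v\ge\frac12$. Hence $c_v(s)\ge e^{-5h(j)}$ for all $s\in[j,j+1]$.

(b) Fix an integer $j\le t$ and $s\in[j,j+1]$. Extend $c_v$ and $k$ by their formulas to ages in $[-1,0]$. For $u'\le j+1$, let $X_s(u')$ be the martingale \eqref{eq:mart} with $u=20H$ and $\varphi(y,F,\xi)=F\xi e^{-\eps(s-y)}$. The derivative $\partial_sX_s$ is a martingale of the same form, and both have second moment at most $Ce^{-20H}$. Moreover,
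\[
|X_s(u')|\le|X_j(u')|+\int_j^{j+1}|\partial_zX_z(u')|\,dz .
\]
Doob's inequality gives $\E\sup_{s,u'}X_s(u')^2\le Ce^{-20H}$. Summing over $j$, the inequality in (b) fails for some $(u,u',s)$ with probability at most $Cte^{-4H}\le Ct^{-3}$. We conclude by the Borel--Cantelli lemma. The version with $\tau_v<u'$ follows by taking left limits.

(c) By (b), on $(u,t]$ we have $\Lambda(s)=f_u(s)+\int_u^s\Lambda(y)k(s-y)\,dy+O(e^{-8H})$. Iterate this equation, using that $\Lambda$ is bounded and $\rho<1$.

(d) Apply (b) with $u=20H$ and $u'=u+1$, and then (a) and \eqref{eq:concave}. This gives
\[
\Lambda(s)\ge k(s)e^{-5h(21H)}-e^{-8H}\ge k(s)e^{-105h(H)}-e^{-8H}.
\]
The last term is negligible, because $k(s)\ge e^{-H}$ and $h(H)=o(H)$.
\end{proof}

We pass from first moments to uniform bounds with the next lemma.

\begin{lemma}\label{lem:cover}
Let $t$ be large and dyadic. Let $\phi\ge0$ be a random function on $[t/4,t]$ such that $\phi(s')\le2\phi(s)$ whenever $s\le s'\le3s/2$. Then
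\[
\E\sup_{s\in[t/4,t]}\frac{\phi(s)}{k(s)}\le CH\sup_{s\in[t/4,t]}\frac{\E\phi(s)}{k(s)}.
\]
\end{lemma}

\begin{proof}
Cover $[t/4,t]$ by $O(H)$ intervals of length at most $t/H$. On each of them, $k$ varies by a bounded factor by \eqref{eq:concave}, and $\phi$ is at most twice its value at the left endpoint.
\end{proof}

\subsection{Key property of the weights}
The following two statements are proved in Section~\ref{sec:key}. The first is about expectations.

\begin{lemma}\label{lem:annealed}
Assume (P) or (S). There is $\delta_0>0$ such that, with $\Psi(a)=a^{-\delta_0}$ under (P) and $\Psi(a)=\exp(-\delta_0a^\theta)$ under (S),
\[
\int_a^{t-a}k(b)k(t-b)\,db\le C\,\Psi(a)\,k(t)
\]
for all large $t$ and all $1\le a\le t/2$. Moreover, $k\le r\le Ck$.
\end{lemma}

The second says that a fraction $1-\rho$ of the total weight is carried by very old vertices, and a fraction $\rho$ by very young ones. Given a constant $A$, set
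\[
g(t)=h(t)^A\ \text{ under (P)},\qquad g(t)=A\,h(t)\ \text{ under (S)}.
\]

\begin{theorem}\label{th:key}
Assume (P) or (S). Fix $A$ large enough and $\eta>0$ small enough. For dyadic $t$, write $g=g(t)$ and $x=64H/t$. Almost surely, for all large dyadic $t$ and all $s\in[t/4,t]$:
\begin{enumerate}[(i)]
\item $f_g(s)\le f_g(s-b)\le e^{xb}f_g(s)+We^{-7H}$ for all $b\in[0,g]$;
\item $f_{\eta H}(s)\le We^{-7H}$;
\item $f_g(s)=\big(1-\rho+O(1/\log t)\big)\Lambda(s)$;
\item if $s\ge t/2$, then $\sum_{s-g<\tau_v<s}c_v(s)\ge\big(\rho-O(1/\log t)\big)\Lambda(s)$.
\end{enumerate}
\end{theorem}

\section{Depths}\label{sec:depth}

We count iterations with an elementary lemma.

\begin{lemma}\label{lem:logs}
Let $q\ge1$ and $i\ge1$. Let $y_0,\dots,y_i$ be positive numbers with $\log_{i-1}y_0\ge4q^2$. If $y_j\ge q^{-1}\log y_{j-1}$ for $1\le j\le i$, then $y_i\ge(\log_iy_0)/(2q)$. If $y_j\le q\log y_{j-1}$ for $1\le j\le i$, then $y_i\le2q\log_iy_0$.
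\end{lemma}

\begin{proof}
Use induction, and the inequalities $\log(z/(2q))\ge\frac12\log z$ and $\log(2qz)\le2\log z$ for $z\ge4q^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:clt}}
Fix an environment for which Lemma~\ref{lem:basic} and Theorem~\ref{th:key} hold, and work under $\P_\env$. Let $\bar g(s)=g(2s)$, and choose $\vartheta<1$ such that $\bar g(s)\le s^\vartheta$ for large $s$.

Call a step of the ancestral chain from $s$ \emph{long} if it lands in $(\eta h(s),\bar g(s)]$, and \emph{short} if it lands in $(s-\bar g(s),s)$. For large $s$ these intervals are disjoint. Apply Theorem~\ref{th:key}(ii)--(iv) and Lemma~\ref{lem:basic}(a), with the dyadic $t$ such that $s\in(t/2,t]$. We obtain a threshold $s_0=s_0(\env)$ such that, for all $s\ge s_0$,
\begin{equation}\label{eq:step}
p_s(\text{long})\ge1-\rho-\frac C{\log s},\qquad p_s(\text{short})\ge\rho-\frac C{\log s}.
\end{equation}

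\smallskip
\emph{The coupling.} By \eqref{eq:step}, we can construct the chain together with i.i.d.\ Bernoulli variables $(B_j)_{j\ge1}$ of parameter $1-\rho$, with the following property. Suppose that step $j$ is made from $s\ge s_0$. Then, conditionally on the past and except with probability $2C/\log s$, this step is long if $B_j=1$ and short if $B_j=0$. In that case we say that the step \emph{obeys} $B_j$.

Let $G_1,G_2,\dots$ be the spacings between the successive indices $j$ with $B_j=1$. They have the law required in the theorem. They divide the steps into consecutive \emph{stages}, the $i$-th of which has $G_i$ steps. Let $Y_0=\tau_n$, and let $Y_i$ be the position of the chain at the end of stage $i$.

Fix a large $L\ge2s_0$, and take $n$ such that $\tau_n>L$. Call a stage started from $s>L$ \emph{good} if it has at most $s^{(1-\vartheta)/2}$ steps and all of them obey the Bernoulli variables. Such a number of short steps cannot take the chain below $s/2$. Since $G_i$ has finite mean and a geometric tail, a union bound shows that, conditionally on the past, the stage fails to be good with probability at most $C/\log s$. If stage $i$ is good, then
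\begin{equation}\label{eq:stage}
\eta\,h(Y_{i-1}/2)\le Y_i\le\bar g(Y_{i-1})\le Y_{i-1}^{\vartheta}.
\end{equation}

Let $N$ be the first $i$ such that $Y_i\le L$. As long as the stages are good, $\log Y_i$ decreases at least geometrically. The sum of $1/\log Y_{i-1}$ over the stages up to the first bad one, or up to $N$, is thus at most $1/((1-\vartheta)\log L)$. Hence the first $N$ stages are all good with probability at least $1-C/\log L$.

\smallskip
\emph{The number of stages.} Suppose that these stages are all good, and let $y_i=\log Y_i$. Under (P), \eqref{eq:stage} gives
\[
\tfrac12\log y_{i-1}\le y_i\le(A+1)\log y_{i-1}.
\]
By Lemma~\ref{lem:logs}, if $L$ is large enough, then $N$ differs from $\log^*y_0$ by at most a constant depending on $L$.

Under (S), \eqref{eq:stage} gives $|y_i-\theta y_{i-1}|\le C$, and so $|y_i-\theta^iy_0|\le C/(1-\theta)$. If $L$ is large enough, then $N$ differs from $\log y_0/\log(1/\theta)$ by at most a constant depending on $L$.

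Since $\tau_n\sim\log n$, in both cases $|N-\lfloor\ell_n\rfloor|\le C_L$ for some integer $C_L$ and all large $n$.

\smallskip
\emph{Conclusion.} A vertex born by time $L$ has depth at most $M(L)$. Thus, for large $n$ and with probability at least $1-C/\log L$,
\[
\sum_{i\le\lfloor\ell_n\rfloor-C_L}G_i\le D_n\le\sum_{i\le\lfloor\ell_n\rfloor+C_L}G_i+M(L).
\]
The coupling does not depend on $L$, and $L$ can be taken arbitrarily large. This proves the tightness statement. The central limit theorem follows, because $G_1$ has mean $1/(1-\rho)$ and variance $\rho/(1-\rho)^2$.\qed

\subsection{Proof of Theorem~\ref{th:universal}}
This proof uses only Lemmas~\ref{lem:basic} and~\ref{lem:logs}.

\smallskip
\emph{Upper bound.} Let $\Lambda_j(t)=\E_\env\sum_{\tau_v<t}c_v(t)\mathbf 1_{D_v\ge j}$. By Proposition~\ref{prop:wrrt},
\[
\P_\env(D_n>j)=\Lambda_j(\tau_n)/\Lambda(\tau_n).
\]
Also, $\E\Lambda_j(t)=\sum_{i\ge j}k^{*(i+1)}(t)\le\rho^j/(1-\rho)$. For an integer $m$, let $j_m=\lceil9h(m)/\log(1/\rho)\rceil$. Since $e^{-2h(m)}\le m^{-2}$, Markov's inequality and the Borel--Cantelli lemma give $\Lambda_{j_m}(m)\le e^{-7h(m)}$ for all large $m$.

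If $\tau_n\in(m-1,m]$, then $\Lambda_{j_m}(\tau_n)\le e\,\Lambda_{j_m}(m)$, because all gaps are at most $1$. By Lemma~\ref{lem:basic}(a), we get $\P_\env(D_n>j_m)\le e^{1-2h(m)}\to0$. Finally, $j_m\le Ch(\log n)$ for large $n$.

\smallskip
\emph{Lower bound.} We first prove two properties of the steps from a large time $s$. Let $t$ be dyadic with $s\in(t/2,t]$. In this part, constants may depend on $\env$.

$\bullet$ \emph{With probability $1-O(s^{-1/2})$, the step lands after time $\frac15\log s$.}
We have $\P(\bar\mu(\eps)\le y)\le y$ for all $y$. By the Borel--Cantelli lemma, there is $c>0$ such that $\bar\mu(\eps_v)\ge cv^{-2}$ for all $v$. Since $\E[F\mid F\ge f]\ge\E F$, every $v\le s^{1/4}$ satisfies
\[
k(b)\ge\E F\cdot\bar\mu(\eps_v)\,e^{-\eps_vb}\ge cs^{-1/2}e^{-\eps_vb}\qquad(b\ge0).
\]
These vertices are born before $s/2$, and $c_v(y)e^{-\eps_v(s-y)}=c_v(s)$. So Lemma~\ref{lem:basic}(b) gives
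\[
\Lambda(s)+e^{-8H}\ge\int_{s/2}^s\sum_{v\le s^{1/4}}c_v(y)k(s-y)\,dy\ge cs^{1/2}\sum_{v\le s^{1/4}}c_v(s).
\]
The claim follows from Lemma~\ref{lem:basic}(a) and $\tau_v\sim\log v$.

$\bullet$ \emph{For fixed $a>0$, the step has length less than $a$ with probability at least $\int_0^ak-o(1)$.}
Let $u=20H$, $\phi_0(y)=f_u(u+y)$ and $\phi_j=k^{*j}*\phi_0\le W\rho^j$. By Lemma~\ref{lem:basic}(c), there is an integer $j_0=O(H)$ such that, on $(u,t]$,
\[
\Lambda(z)=\sum_{j\le j_0}\phi_j(z-u)+O(e^{-8H}).
\]
Both $k$ and $\phi_0$ are decreasing, so rescaling the convolution integral shows that $\phi_j(y)/y^j$ is decreasing. Since $j_0=o(s)$, we deduce that $\Lambda(s)\le(1+o(1))\Lambda(s-b)$, uniformly in $b\in[0,a]$. The claim now follows from Lemma~\ref{lem:basic}(b) with $u=s-a$ and $u'=s$.

\smallskip
Let $m=\log^*n$, $L=m^4$ and $N=\lceil(1-\delta)m/(1-\rho)\rceil$. Choose $a$ such that $1-\int_0^ak<(1-\rho)(1+\delta/2)$. Consider those of the first $N$ steps that are made from above $L$. By the two properties and a comparison with a binomial variable, the following holds with $\P_\env$-probability tending to $1$. Each of these steps, made from $s$, lands after $\frac15\log s$, and at most $(1-\delta/3)m$ of them have length $a$ or more.

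The remaining steps have total length at most $aN\le L/2$. Let $y_0=\tau_n$, and let $y_j$ be the position after the $j$-th step of length at least $a$. As long as the chain stays above $L$, we have $y_j\ge\frac15\log(y_{j-1}/2)\ge\frac1{10}\log y_{j-1}$. For $j\le(1-\delta/3)m$, we have $\log^*(\log_j\tau_n)\ge\delta m/3-O(1)$, and so Lemma~\ref{lem:logs} gives $y_j\ge\frac1{20}\log_j\tau_n>2L$. By induction, the chain is still above $L$ after $N$ steps. Hence $D_n\ge N$.\qed

\section{Growth}\label{sec:growth}

\subsection{Proof of Theorem~\ref{th:as}}\label{sub:as}
The process $M(s)-1-\int_0^se^y\Lambda(y)\,dy$ is a martingale. In particular, $\E M(s)=1+\int_0^se^yr(y)\,dy$, which is of order $e^sk(s)$ by Lemma~\ref{lem:annealed} and \eqref{eq:concave}. The second moment of the martingale is at most $Ce^s$. By Doob's inequality and the Borel--Cantelli lemma, the martingale is almost surely $O(e^{2s/3})$. Thus
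\[
e^{-s}M(s)=\int_0^se^{-b}\Lambda(s-b)\,db+O(e^{-s/3}).
\]
Let $t$ be dyadic with $s\in(t/2,t]$. The range $b>g$ contributes at most $We^{-g}\le We^{-20H}$. For $b\le g$, Theorem~\ref{th:key}(i) and (iii) show that $\Lambda(s-b)/\Lambda(s)$ lies between $1-o(1)$ and $(1+o(1))e^{xb}$, where $x\to0$. Since $\Lambda(s)\ge e^{-5H}$, we obtain
\begin{equation}\label{eq:MLambda}
M(s)\sim e^s\Lambda(s)\qquad\text{almost surely.}
\end{equation}

Note that $h(H)\asymp h(h(s))$. The lower bound in the theorem is therefore Lemma~\ref{lem:basic}(d). For the upper bound, $f_g$ is decreasing and $\E f_g\le r\le Ck$. Lemma~\ref{lem:cover} gives
\[
\P\Big(\sup_{[t/4,t]}f_g/k>H^3\Big)\le CH^{-2}\le C(\log t)^{-2},
\]
which is summable over dyadic $t$. We conclude by Theorem~\ref{th:key}(iii), since $H^3\le e^{3h(H)}$.

Under (S), we apply Lemma~\ref{lem:cover} to $f_g-f_{\eta H}$ instead. By Lemma~\ref{lem:annealed}, its mean at $s$ is
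\[
\int_{\eta H}^gr(y)k(s-y)\,dy\le C\Psi(\eta H)k(s).
\]
The quantity $H\Psi(\eta H)^{1/2}$ is summable over dyadic $t$. So, almost surely for large $t$, we have $f_g-f_{\eta H}\le\Psi(\eta H)^{1/2}k$ on $[t/4,t]$. Now use Theorem~\ref{th:key}(ii)--(iii) and the bound $\Psi(\eta H)^{1/2}\le e^{-c\,h(H)}$.\qed

\subsection{Proof of Theorem~\ref{th:sharp}}
Condition (P) holds. By Karamata's theorems, $k$ and $K$ are regularly varying with indices $-\alpha$ and $1-\alpha$. Potter's bounds \cite[Theorem~1.5.6]{BGT87} then give, for $y,z\ge1$,
\begin{equation}\label{eq:potter}
k(z)\le Cy^{\alpha+1}k(yz),\qquad K(yz)\le Cy^{-(\alpha-1)/2}K(z).
\end{equation}
Let $\beta_0=2(\alpha+1)/(\alpha-1)$, and take $A\ge\beta_0$ in Theorem~\ref{th:key}. Let $g_s=g(t')$, where $t'$ is the dyadic number with $s\in(t'/2,t']$. In the rest of this subsection, $t$ is not necessarily dyadic.

Define $J(s)=\int_s^\infty\Lambda$. Let $\Omega_L$ be the event that, for all $s\ge L$,
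\[
\Big|\frac{f_{g_s}(s)}{(1-\rho)\Lambda(s)}-1\Big|\le\frac C{\log s}\qquad\text{and}\qquad J(s)\ge s^{7/8}k(s).
\]
For a suitable $C$, we have $\P(\Omega_L)\to1$ as $L\to\infty$. For the first condition, this is Theorem~\ref{th:key}(iii). For the second, Lemma~\ref{lem:basic}(d) gives $\Lambda(s)\ge k(s)(\log s)^{-C}$ for large $s$, and we integrate over $[s,2s]$.

\begin{lemma}\label{lem:rec}
Let $t$ be large and $T=h(t)$. Outside an event of probability at most $CT^{-1/4}$, the following estimates hold on $\Omega_T$:
\[
\Lambda(t)=\frac{k(t)J(T)}{1-\rho}\big(1+O(T^{-1/8})\big),\qquad J(t)=\frac{K(t)J(T)}{1-\rho}\big(1+O(T^{-1/8})\big).
\]
\end{lemma}

\begin{proof}
Let $T_\pm=T\pm\sqrt T$ and $\bar t=tT^{\beta_0}$. Let $\Gamma$ be the event that all vertices born by time $T_-$ have gap greater than $T^2/t$. Recall that $k(t)=e^{-T}$, and note that $\bar\mu(y)\le Ck(1/y)$ for $y\le\frac12$. By \eqref{eq:potter},
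\[
\P(\Gamma^c)\le\E M(T_-)\,\bar\mu(T^2/t)\le Ce^{-\sqrt T}T^{2\alpha+2}.
\]

We claim that, uniformly in $s\in[t,\bar t\,]$,
\begin{equation}\label{eq:L1}
\E\big[\,|f_{g_s}(s)-k(s)J(T)|\,;\Gamma\big]\le C\sqrt T\,k(T)\,k(s).
\end{equation}
Note that $T^A\le g_s\le CT^A$. Write
\[
f_{g_s}(s)=f_{T_-}(s)+\big(f_{T_+}(s)-f_{T_-}(s)\big)+\int_{T_+}^{g_s}\Lambda(y)k(s-y)\,dy+X,
\]
where $X$ is the value of a martingale of the form \eqref{eq:mart}. We take the four terms in turn.

$\bullet$ On $\Gamma$, the first term is at most $We^{-T^2/2}$. The mean of this bound is $O(k(T)k(s))$, because $k(s)\ge e^{-CT}$.

$\bullet$ The second term has mean $\int_{T_-}^{T_+}r(y)k(s-y)\,dy\le C\sqrt T\,k(T)k(s)$.

$\bullet$ In the third term, $k(s-y)=k(s)(1+O(t^{-1/2}))$ by \eqref{eq:concave}. So the $L^1$ distance between this term and $k(s)J(T)$ is at most
\[
Ck(s)\Big(t^{-1/2}+\int_T^{T_+}r+\int_{g_s}^\infty r\Big)\le C\sqrt T\,k(T)k(s).
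\]
Here we used that $K(g_s)\le CT^{-\alpha-1}\le Ck(T)$, by \eqref{eq:potter} and the choice of $A$.

$\bullet$ For the fourth term, \eqref{eq:mart} and \eqref{eq:potter} give
\begin{align*}
\E X^2&\le2\int_{T_+}^{g_s}e^{-y}r(y)\,k\big(2(s-y)\big)\,dy\le Ce^{-T_+}k(s)\\
&=Ce^{-\sqrt T}k(t)k(s)\le Ce^{-\sqrt T}T^{\beta_0(\alpha+1)}k(s)^2.
\end{align*}
Hence $\E|X|\le Ck(T)k(s)$. This proves \eqref{eq:L1}.

\smallskip
By \eqref{eq:potter}, we have $\E J(\bar t\,)\le CK(\bar t\,)\le Ck(T)K(t)$. Integrating \eqref{eq:L1} over $[t,\bar t\,]$ therefore gives
\[
\E\Big[\,\Big|\int_t^{\bar t}f_{g_s}(s)\,ds-K(t)J(T)\Big|+J(\bar t\,)\,;\Gamma\Big]\le C\sqrt T\,k(T)K(t).
\]
Apply Markov's inequality to this bound, and to \eqref{eq:L1} with $s=t$. Outside an event of probability $CT^{-1/4}$, the two errors are at most $T^{3/4}k(T)K(t)$ and $T^{3/4}k(T)k(t)$ respectively.

On $\Omega_T$ we have $T^{3/4}k(T)\le T^{-1/8}J(T)$, and $f_{g_s}(s)=(1-\rho)(1+O(1/T))\Lambda(s)$ for all $s\ge t$. Both estimates follow.
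\end{proof}

Let $V(s)=J(s)/\Pi(s)$. The second estimate of Lemma~\ref{lem:rec} reads $V(t)=V(h(t))(1+O(T^{-1/8}))$.

For $s\ge t_*$, define $s^{(0)}=s$ and $s^{(i+1)}=h^{-1}(s^{(i)})$, so that $s^{(i)}\ge2^is$. Along this sequence, the errors and the exceptional probabilities in Lemma~\ref{lem:rec} are both summable. The events $\Omega_L$ increase to an event of probability one. Hence $V(s^{(i)})$ converges almost surely to a limit $V_\infty(s)\in(0,\infty)$. By construction, $V_\infty(h(t))=V_\infty(t)$ whenever $h(t)\ge t_*$. The same summation shows that, for large $s$,
\begin{equation}\label{eq:Vinf}
\P\big(|\log V(s)-\log V_\infty(s)|>Cs^{-1/8}\big)\le\P(\Omega_s^c)+Cs^{-1/4}.
\end{equation}

Set $\Upsilon=V_\infty/(1-\rho)$, so that (i) holds. To prove (ii), fix a large $L$. For every $s\ge t_*$, iterating $h$ or $h^{-1}$ leads to a point $s'\in[L,h^{-1}(L)]$ with $V_\infty(s')=V_\infty(s)$. On this compact interval, $\log V$ is almost surely bounded. By \eqref{eq:Vinf}, we have $|\log V(s')-\log V_\infty(s')|\le1$, except with a probability that tends to $0$ as $L\to\infty$, uniformly in $s'$. This gives (ii).

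Finally, \eqref{eq:MLambda}, the first estimate of Lemma~\ref{lem:rec} and \eqref{eq:Vinf} give, in probability,
\[
M(t)\sim e^t\Lambda(t)\sim\frac{e^tk(t)\Pi(T)V(T)}{1-\rho}\sim e^tk(t)\,\Pi(h(t))\,\Upsilon(t).
\]
This is (iii).\qed

\section{Proof of Theorem~\ref{th:key}}\label{sec:key}

\subsection{Main steps of the proof}
We start from Lemma~\ref{lem:basic}(c) with $u=g$, and split the integral at $b=g$.
\begin{enumerate}[(a)]
\item The vertices that matter in $f_g$ have gap $O(H/t)$, so $f_g$ varies slowly. The term $f_g(s)$ and the range $b\le g$ then add up to about $f_g(s)/(1-\rho)$.
\item The range $b>g$ has small expectation, by Lemma~\ref{lem:annealed}. We choose $g$ so that this expectation is negligible compared with the lower bound of Lemma~\ref{lem:basic}(d).
\item The weight of the young vertices is then computed from Lemma~\ref{lem:basic}(b).
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:annealed}}
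By symmetry, it suffices to integrate over $[a,t/2]$. Let $t_0=t/\log t$ under (P). Under (S), let $t_0=c_0t$, where $c_0$ is a small constant.

For $1\le b\le t_0$, the exponent $2bh(t)/t$ in \eqref{eq:concave} is bounded under (P). Under (S), it is at most $Cc_0^{1-\theta}b^\theta$, which is at most $h(b)/2$ if $c_0$ is small. Thus, for such $b$,
\[
\frac{k(b)k(t-b)}{k(t)}\le\begin{cases}Cb^{-\alpha_1}&\text{under (P)},\\ e^{-cb^\theta}&\text{under (S)}.\end{cases}
\]
The function $b\mapsto h(b)+h(t-b)$ is concave and symmetric about $t/2$, so it is nondecreasing on $[0,t/2]$. The bound at $b=t_0$ therefore also holds on $[t_0,t/2]$. Integrating proves the first claim for $\delta_0$ small enough.

The inequality $k\le r$ is clear. Let $S(t)=\sup_{[0,t]}r/k$, which is finite. Fix $a$ such that $\rho+C\Psi(a)<1$. Splitting the convolution in $r=k+k*r$ at $a$ and $t-a$ gives, for large $t$,
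\[
r(t)\le k(t)+k(t-a)\int_0^\infty r+S(t)\big(C\Psi(a)k(t)+\rho\,k(t-a)\big).
\]
By \eqref{eq:concave}, $k(t-a)/k(t)\to1$. So there is $q<1$ such that $r(t)/k(t)\le C+qS(t)$ for all large $t$. It follows that $S$ is bounded.\qed

\subsection{End of the proof}
We choose $A\ge20$ such that, for all large $t$,
\begin{equation}\label{eq:A}
\Psi(g)\le e^{-110h(H)}\qquad\text{and}\qquad\int_g^\infty r\le\frac1H .
\end{equation}
Every large $A$ works, since $h(H)\asymp\log H$ under (P) and $h(H)\asymp H^\theta$ under (S). For large $t$, we have $20H\le g\le t/64$.

\smallskip
(i) A vertex with $\eps_v\le x$ satisfies $c_v(s-b)\le e^{xb}c_v(s)$. At any time after $t/8$, the vertices born by time $g$ with $\eps_v>x$ have total weight at most
\begin{equation}\label{eq:unfit}
We^{-x(t/8-g)}\le We^{-7H}.
\end{equation}
Since $s-b\ge t/8$, this proves (i).

\smallskip
(ii) There is $c'>0$ such that $\bar\mu(x)\le e^{-c'H}$ for large $t$. Under (P), this holds because $x\le t^{-1/2}$ and $H\asymp\log t$. Under (S), it holds because $x^{-\kappa}\asymp t^{\kappa(1-\theta)}=t^\theta\asymp H$.

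Take $\eta\le\min(c'/3,1)$. The probability that some vertex $v\le e^{2\eta H}$ has gap at most $x$ is at most $e^{-c'H/3}\le t^{-c'/3}$. This is summable over dyadic $t$. Moreover, $M(\eta H)\le We^{\eta H}\le e^{2\eta H}$ for large $t$. So, almost surely for large $t$, all vertices born by time $\eta H$ have gap greater than $x$, and \eqref{eq:unfit} gives (ii).

\smallskip
(iii) We first check that
\begin{equation}\label{eq:tilt}
\int_0^gr(b)\big(e^{xb}-1\big)\,db=O(1/\log t).
\end{equation}
Under (P), this follows from $xg=O(t^{-1/2})$. Under (S), we have $xb\le Cb^\theta(g/t)^{1-\theta}=o(b^\theta)$ uniformly in $b\le g$, while $r(b)\le Ce^{-cb^\theta}$. The integral is then at most $x\int_0^gb\,r(b)e^{xb}\,db=O(x)$.

By Lemma~\ref{lem:basic}(a), we have $f_g(s)\ge e^{-5H}$. Combining this with (i), \eqref{eq:A} and \eqref{eq:tilt}, we obtain
\begin{equation}\label{eq:near}
f_g(s)+\int_0^gr(b)f_g(s-b)\,db=\Big(\frac1{1-\rho}+O(1/\log t)\Big)f_g(s).
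\end{equation}

The rest of the integral in Lemma~\ref{lem:basic}(c) is at most $CR(s)$, where
\[
R(s)=\int_g^{s-g}k(b)f_g(s-b)\,db .
\]
Since $\E f_g\le r\le Ck$, Lemma~\ref{lem:annealed} gives $\E R(s)\le C\Psi(g)k(s)$. Let $s\le s'\le3s/2$, so that $s'/2\le s-g$. Since $k$ and $f_g$ are decreasing,
\[
R(s')=\int_g^{s'/2}\big(k(b)f_g(s'-b)+f_g(b)k(s'-b)\big)\,db\le2R(s).
\]
So Lemma~\ref{lem:cover} applies to $R$. Using \eqref{eq:A} and $e^{h(H)}\ge H\ge\log t$, we get
\[
\P\Big(\sup_{[t/4,t]}R/k>e^{-107h(H)}\Big)\le CHe^{-3h(H)}\le\frac C{(\log t)^2}.
\]
This is summable over dyadic $t$. By Lemma~\ref{lem:basic}(d), almost surely for large $t$, we have $R(s)\le\Lambda(s)/\log t$ on $[t/4,t]$. Inserting this bound and \eqref{eq:near} into Lemma~\ref{lem:basic}(c) proves (iii).

\smallskip
(iv) Let $s\in[t/2,t]$ and $b\in[0,g]$, so that $s-b\ge t/4$. By (iii) and the monotonicity of $f_g$, we have $\Lambda(s-b)\ge(1-O(1/\log t))\Lambda(s)$. Lemma~\ref{lem:basic}(a)--(b) and \eqref{eq:A} then give
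\[
\sum_{s-g<\tau_v<s}c_v(s)\ge\int_0^gk(b)\Lambda(s-b)\,db-e^{-8H}\ge\big(\rho-O(1/\log t)\big)\Lambda(s).
\]
This completes the proof of Theorem~\ref{th:key}.\qed

\end{document}
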